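\documentclass[prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{The surface Coulomb gap: What does a thick tunnel barrier measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the self-consistent equation which gives the quadratic Coulomb gap in the bulk of a semiconductor leads to a different power law, $|\varepsilon|^{\gamma}$, at its surface. A scale-invariant solution of this equation in a half-space is constructed, and its exponent is proved to satisfy $1.2<\gamma<1.3$. The exponent changes because a surface state has to be stable against only half of the possible transitions. It is also proved within the same equation that, for a barrier of any thickness, the density of tunneling pairs is fixed up to universal factors by the surface density of states of a single semiconductor. As a result, the current through a thick barrier, divided by the phonon emission rate, grows with voltage as $U^{2\gamma+2}\approx U^{4.5}$, instead of the $U^{6}$ found by Larkin and Shklovskii. Such a junction measures the surface gap rather than the bulk one.
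\end{abstract}
\maketitle

The interaction of localized electrons depletes their density of states near the Fermi level. Deep inside a three-dimensional semiconductor this produces the Coulomb gap \cite{ES75,E76,SE84}
\begin{equation}
g_b(\varepsilon)=(3/\pi)\kappa^{3}e^{-6}\varepsilon^{2}.
\label{bulk}
\end{equation}
Here $\varepsilon$ is the distance in energy from the Fermi level and $\kappa$ is the dielectric constant. The parabola reaches the bare density of states $g_0$ at $\varepsilon\sim\Delta=(g_0e^6/\kappa^3)^{1/2}$. In a lightly doped, moderately compensated sample the length $R=e^2/\kappa\Delta$ is of the order of the impurity spacing. Equation~(\ref{bulk}), including its coefficient, is the scale-invariant solution of the self-consistent equation (SCE) of Efros \cite{E76,MR89,ESS11}.

The gap has been probed by tunneling from a metal \cite{ML95,Lee99}. A metal, however, screens the interaction and can soften the gap near the contact \cite{Lee99}. A junction of two semiconductors is free of this problem. Break junctions of this kind were studied in Refs.~\cite{Sandow01,BSS04}.

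Larkin and Shklovskii (LS) \cite{LS02} calculated the phonon-assisted current between two semiconductors separated by a barrier of thickness $d$. They took into account the attraction between the transferred electron and its hole and found
\begin{equation}
I=A(U)\,eU\,E^{5},\qquad E=eU+e^2/\kappa d<\Delta .
\label{LS}
\end{equation}
The factor $A(U)$ contains the barrier transparency and the phonon emission rate. They concluded that at $d\gg R$ the gap (\ref{bulk}) shows up as the law $I/A\propto U^6$.

The tunneling states lie within a Bohr radius $a\ll R$ of the barrier, while Eq.~(\ref{LS}) uses the bulk density for them. LS pointed out that the surface density is unknown. They observed that a surface state obeys half as many stability conditions, and conjectured that this raises its density by a factor of about two. To our knowledge the surface density has not been calculated since.

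In this paper we calculate it from the SCE and find that the conjecture fails. The surface has its own exponent:
\begin{equation}
g_s(\varepsilon)\sim g_0(\varepsilon/\Delta)^{\gamma},\qquad 1.2<\gamma<1.3 .
\label{surface}
\end{equation}
Such behavior is familiar from surface critical phenomena \cite{Diehl}. We show that Eq.~(\ref{LS}) should then be replaced by
\begin{equation}
I\sim A(U)\,eU\,E^{5}\,(\Delta/E)^{4-2\gamma}.
\label{main}
\end{equation}
The power 6 of the voltage becomes $2\gamma+2$, which lies between 4.4 and 4.6.

We keep the model of LS. The temperature is zero, each semiconductor is in equilibrium with its own Fermi level, and the barrier has the same dielectric constant $\kappa$. Two further steps have the same status as in the standard derivation of Eq.~(\ref{bulk}). First, we use the SCE, which is a mean-field approximation. Second, we identify its low-energy limit with a scale-invariant solution. We do not prove convergence to this solution, or that there is no other scale-invariant one. Its existence, the bounds on $\gamma$, and the reduction of the junction to a single half-space are proved below.

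Let us put $e^2/\kappa=1$. An empty and an occupied state a distance $\rho$ apart are stable if the sum of their energies, measured from the Fermi level, exceeds $1/\rho$. The SCE treats these conditions as independent. For an arbitrary geometry it reads
\begin{equation}
g(\varepsilon,{\bf r})=g_0\exp\Big[-\frac12\int d^3r'\,N\big(\rho^{-1}-\varepsilon,{\bf r}'\big)\Big],
\qquad N(\varepsilon,{\bf r})=\int_0^{\varepsilon}g(\varepsilon',{\bf r})\,d\varepsilon' ,
\label{SCE}
\end{equation}
where $\rho=|{\bf r}-{\bf r}'|$. The functions $g$ and $N$ are set to zero for negative arguments and outside the semiconductors. We take $g_0$ to be constant, so band bending does not affect it. In infinite space Eq.~(\ref{SCE}) is the equation of Ref.~\cite{E76}. Any solution grows with $\varepsilon$, since
\begin{equation}
\frac{\partial\ln g(\varepsilon,{\bf r})}{\partial\varepsilon}
=\frac12\int d^3r'\,g\big(\rho^{-1}-\varepsilon,{\bf r}'\big).
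\label{diff}
\end{equation}
We denote the solution for an isolated half-space $z>0$ by $h(\varepsilon,z)$, so that $g_s(\varepsilon)=h(\varepsilon,0)$.

The origin of the new exponent is easy to see. Suppose that $h\le\lambda g_b$ everywhere, where for the moment $g_b$ is the exact bulk solution. At $z=0$ the integral in Eq.~(\ref{SCE}) covers half of space, so
\begin{equation}
g_s/g_b\ge(g_0/g_b)^{1-\lambda/2}.
\label{root}
\end{equation}
For any $\lambda<2$ the right side diverges as $\varepsilon\to0$, which contradicts the supposition. Thus halving the number of conditions does not double the density. In the first approximation it takes the square root of $g_b/g_0$ and gives $\gamma=1$. The additional states near the surface then suppress each other and raise $\gamma$ somewhat.

To find $\gamma$, subtract from the logarithm of Eq.~(\ref{SCE}) its bulk version, so that $g_0$ cancels. We look for a scale-invariant solution
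\[
h=(3/\pi)\varepsilon^2\phi(x),\qquad x=\varepsilon z,\qquad \phi(\infty)=1 .
\]
At depth $z'$ the partners with energy $\varepsilon'=t\varepsilon$ occupy a disk of area $\pi[(\varepsilon+\varepsilon')^{-2}-(z-z')^2]_+$, where $[y]_+=\max(y,0)$. With $v=\phi-1$ this gives
\begin{equation}
\ln\phi(x)=f(x)-\int_0^\infty k(x,x')v(x')\,dx',\qquad
k(x,x')=\frac32\int_0^\infty t\,dt\Big[\frac1{(1+t)^2}-\Big(x-\frac{x'}t\Big)^2\Big]_+ .
\label{scal}
\end{equation}
The term $f(x)=\int_{-\infty}^0k\,dx'$ represents the missing half-space. We also need $b(x)=\frac23k(x,0)$. Both functions vanish at $x\ge1$, and at $x<1$
\begin{align}
f&=\int_x^1\frac{(y-x)(1-y)^3}{y^2}\,dy=-(1+3x)\ln x-\frac{17}6+\frac{3x}2+\frac{3x^2}2-\frac{x^3}6,\nonumber\\
b&=\int_x^1\frac{(1-y)^2}{y}\,dy=-\ln x-\frac32+2x-\frac{x^2}2 .
\label{fb}
\end{align}

The kernel $k$ diverges logarithmically at $x\to0$. We separate this divergence by writing
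\[
k(x,x')=b(x)w(x')+L(x,x'),\qquad w(x')=\tfrac32[1-x'^2]_+ .
\]
Since $\int_0^\infty w\,dx=1$, Eq.~(\ref{scal}) is equivalent to
\begin{equation}
\phi=\exp(u_m-p),\qquad 1+m=\int_0^1w\phi\,dx,\qquad p(x)=\int_0^\infty L(x,x')v(x')\,dx',
\label{system}
\end{equation}
where $u_m=f-mb$. If $p$ is bounded, then $\phi\sim x^{m-1}$ at small $x$, and therefore
\begin{equation}
h\sim\varepsilon^{\gamma}z^{\gamma-2}\quad(\varepsilon z\ll1),\qquad \gamma=1+m .
\label{layer}
\end{equation}
Dropping $p$ altogether leaves one equation for $m$, whose root corresponds to $\gamma\approx1.23$. We now prove that the full system has a solution with $|p|\le0.08$ and $0.2<m<0.3$. This requires three properties of $L$ and four elementary integrals.

The three properties are that $L$ does not increase with $x$, and that
\begin{equation}
0\le L(x,x')\le3\min(x',1),
\label{Lsup}
\end{equation}
\begin{equation}
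q(x')\equiv\int_0^\infty x^{1/2}L(x,x')\,dx\le\min\Big(\frac\pi4x'^{1/2},\,1.05\,x'\Big).
\label{Lmom}
\end{equation}

To prove the first, put $y=xt$ and $c=t/(1+t)=y/(x+y)$ in Eq.~(\ref{scal}). Then $k=\frac32\int[c^2-(y-x')^2]_+\,dy/y$. At fixed $y$ we have $-x\,\partial c/\partial x=c(1-c)$, and at fixed $x$ we have $dy/y=dc/[c(1-c)]$. Hence
\begin{equation}
-x\frac{\partial L}{\partial x}=\frac32\Big\{c_+^2-c_-^2-[1-x'^2]_+[1-x]_+^2\Big\},
\label{dL}
\end{equation}
where $c_-<c_+$ are the roots in $(0,1)$ of $(x'\pm c)(1-c)=xc$. Only the case $x,x'<1$ needs attention. The equations for $c_\pm$ give
\[
c_-\le\frac{x'}{1+x},\qquad c_+\ge1-x,\qquad c_+\ge\frac{x'}{x+x'} .
\]
The last inequality implies $1-c_+=xc_+/(x'+c_+)\ge x/(2+x)$. It follows that
\[
c_+^2=(1-x)c_++x'(1-c_+)\ge(1-x)^2+\frac{x'^2x}{2+x}.
\]
The curly bracket in Eq.~(\ref{dL}) is thus at least
\[
x'^2\Big[(1-x)^2+\frac{x}{2+x}-\frac1{(1+x)^2}\Big]
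=\frac{x'^2x\,(x^2+x-1)^2}{(2+x)(1+x)^2}\ge0 .
\]

Because $L(\infty,x')=0$, we obtain $0\le L(x,x')\le L(0,x')$. The limit $x\to0$ is found by splitting the integral for $k$ at a point $1\ll t\ll1/x$:
\begin{align*}
L(0,x')&=\tfrac32\big[2x'+x'^2\ln x'+(1-x'^2)\ln(1-x'^2)\big]\le3x' &&(x'<1),\\
L(0,x')&=\tfrac32\int_{-1}^1\frac{1-\xi^2}{x'+\xi}\,d\xi\le3 &&(x'\ge1).
\end{align*}
This proves Eq.~(\ref{Lsup}).

For Eq.~(\ref{Lmom}) we substitute $x=(s+\xi)/(1+t)$, with $s=x'(1+t)/t>x'$, and get
\[
q(x')=\int_0^\infty\frac{2t\,dt}{(1+t)^{7/2}}\Big\{G(s)-\frac27[1-x'^2]_+\Big\},\qquad
G(s)=\frac34\int_{-1}^1(1-\xi^2)[s+\xi]_+^{1/2}d\xi .
\]
At $s\ge1$, concavity of the square root gives $G\le s^{1/2}\le(2+5s)/7$. At $s\le1$,
\[
G=\tfrac2{35}(5-2s)(1+s)^{5/2}\le(2+5s)/7 .
\]
After squaring, this inequality reduces to $140s^2(1-s)(2+s)+16s^6\le80+9s$, which holds because $s^2(1-s)\le4/27$. So the curly bracket never exceeds $(5s+2x'^2)/7$. It also never exceeds $s^{1/2}$, since $x'<s$. Integration of these two bounds over $t$ gives
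\[
q\le\tfrac{20}{21}x'+\tfrac{16}{105}x'^2,\qquad q\le\tfrac\pi4x'^{1/2}.
\]
Using the first at $x'\le0.6$ and the second at $x'\ge0.6$, we arrive at Eq.~(\ref{Lmom}).

We turn to the four integrals. From Eq.~(\ref{fb}), at $x<1$,
\[
x\frac{du_m}{dx}=(1-x)^2\Big\{m-(1-x)^2\int_0^1\frac{y^3\,dy}{[x+(1-x)y]^3}\Big\}.
\]
The subtracted term decreases from 1 to 0. For $0<m<1$ the function $u_m$ therefore falls from $+\infty$, passes through a single zero $x_m$, and returns to $u_m(1)=0$ from below. Direct substitution shows that $0.20<x_{0.2}<0.21$, $0.11<x_{0.3}<0.12$, and $u_{0.3}(0.05)<u_{0.2}(0.05)<0.372$.

For these two values of $m$ and $x>0.05$ we may thus use $u_m\le\exp(u_m)-1\le1.22[u_m]_+$. At $x<0.05$ we write
\[
\exp(u_m)=x^{m-1}\exp\Big(\frac{3m}2-\frac{17}6+\eta\Big),\qquad
\eta=-3x\ln x+\Big(\frac32-2m\Big)x+\frac{3+m}2x^2-\frac{x^3}6 .
\]
Here $0\le\eta<0.51$, so $1+\eta\le\exp\eta\le1+1.31\eta$. What remains are integrals of powers and logarithms, which give
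\begin{align}
\int w\exp(u_{0.2})\,dx&>0.361+0.942=1.303,\nonumber\\
\int w\exp(u_{0.3})\,dx&<0.223+0.935<1.16,\nonumber\\
J_+=\int x\,[\exp(u_{0.2})-1]_+\,dx&<0.00132+0.00171<0.0031,\nonumber\\
J_-=\int x\,[-u_{0.3}]_+\,dx&=\frac1{240}+\int_0^{x_{0.3}}x\,u_{0.3}\,dx<0.0051 .
\label{numbers}
\end{align}
In the first three lines the two terms come from $x<0.05$ and $x>0.05$, respectively.

Now we can solve Eq.~(\ref{system}). Consider all pairs of nonnegative, nonincreasing functions $p_+$, $p_-$ such that
\begin{equation}
p_\pm\le0.08,\qquad\int_0^\infty x^{1/2}p_\pm\,dx\le0.026 .
\label{set}
\end{equation}
Given such a pair, put $p=p_+-p_-$ and determine $m$ from $1+m=\int w\exp(u_m-p)\,dx$. The right side decreases with $m$. By Eq.~(\ref{numbers}) it exceeds $1.303\exp(-0.08)>1.2$ at $m=0.2$, and is below $1.16\exp(0.08)<1.3$ at $m=0.3$. Hence there is exactly one root, and $0.2<m<0.3$.

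Next put $v=\exp(u_m-p)-1$ and $v_\pm=[\pm v]_+$, and define a new pair by $\tilde p_\pm=\int Lv_\pm\,dx'$. These functions are again nonnegative and nonincreasing. Since $u_m$ decreases with $m$,
\begin{equation}
v_+\le1.084\,[\exp(u_{0.2})-1]_++1.042\,p_-,\qquad v_-\le[-u_{0.3}]_++p_+ .
\label{vpm}
\end{equation}
For a nonincreasing function one has $\int3\min(x,1)\,p_\pm\,dx\le\sqrt6\int x^{1/2}p_\pm\,dx$. It is enough to check this for step functions, and the worst step has width $3/2$. Equations (\ref{Lsup})--(\ref{vpm}) then give
\begin{align*}
\tilde p_+&\le3(1.084)J_++\sqrt6\,(1.042)(0.026)<0.077,\\
\tilde p_-&\le3J_-+\sqrt6\,(0.026)<0.080,\\
\int x^{1/2}\tilde p_+\,dx&\le1.05(1.084)J_++\tfrac\pi4(1.042)(0.026)<0.025,\\
\int x^{1/2}\tilde p_-\,dx&\le1.05J_-+\tfrac\pi4(0.026)<0.026 .
\end{align*}

Thus the set (\ref{set}) is mapped into itself. It is convex. It is also compact in $L^1(0,\infty)$, because its functions are monotonic and bounded by $\min(0.08,\,0.039x^{-3/2})$. This bound, with Eqs.~(\ref{Lsup}) and (\ref{vpm}), makes the map continuous by dominated convergence. By the Schauder theorem it has a fixed point. The fixed point solves Eq.~(\ref{system}), satisfies $\phi(\infty)=1$, and has $1.2<\gamma<1.3$, as claimed.

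The scale-invariant form does not apply at $z\lesssim R$, where the tunneling states lie. Their energy dependence follows from Eq.~(\ref{diff}), whose integral is determined by distances $\rho\sim1/\varepsilon\gg R$. Substituting the scale-invariant solution on its right side, we find at $z=0$
\[
\frac{d\ln g_s}{d\ln\varepsilon}=\int_0^1w\phi\,dx=\gamma .
\]
The layer $z'\lesssim R$ makes a relative contribution $\sim(\varepsilon R)^{\gamma-1}$, which vanishes at low energies because $\gamma>1$. Matching to $g_s\sim g_0$ at $\varepsilon\sim\Delta$, we obtain Eq.~(\ref{surface}).

So far we have dealt with a single semiconductor. In a junction, states with $\varepsilon<1/d$ also have partners across the barrier, and these states affect all the others. We now show that this shifts the density of states along the energy axis by no more than $1/d$. If $g$ is a solution of Eq.~(\ref{SCE}) for the junction, then at every point of either semiconductor
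\begin{equation}
g(\varepsilon)\le h(\varepsilon+1/d),\qquad h(\varepsilon)\le g(\varepsilon+1/d).
\label{shift}
\end{equation}
No scaling assumption is needed here. The proof adapts the sliding method for elliptic equations \cite{BN91}.

Substituting $g\le g_0$ into Eq.~(\ref{SCE}) shows that both solutions are at least $g_{\min}=g_0\exp(-\pi g_0/3\varepsilon^2)$. Their integrals $N_g$ and $N_h$ therefore differ from $g_0\varepsilon$ by at most a constant. Hence for large $\delta$ we have $N_g(\varepsilon)\le N_h(\varepsilon+\delta)$ and $N_h(\varepsilon)\le N_g(\varepsilon+\delta)$.

Let $\delta\ge1/d$. A state with energy $\varepsilon+\delta$ has no partners across the barrier, and for a state with energy $\varepsilon$ such partners only lower $g$. Equation~(\ref{SCE}) thus turns the last two inequalities into
\begin{equation}
h(\varepsilon)\le g(\varepsilon+\delta),\qquad g(\varepsilon)\le h(\varepsilon+\delta).
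\label{delta}
\end{equation}

Suppose now that Eq.~(\ref{delta}) holds for some $\delta>1/d$. Integrating it gives the stronger bound
\[
N_g(\varepsilon)\le N_h(\varepsilon+\delta)-n_\delta,\qquad n_\delta=\int_0^\delta g_{\min}\,d\varepsilon>0,
\]
and the same with $g$ and $h$ exchanged. At least half of the ball $\rho<1/(\varepsilon+\delta)$ lies in the semiconductor. Equation~(\ref{SCE}) therefore gives
\[
\ln g(\varepsilon+\delta)\ge\ln h(\varepsilon)+\frac{\pi n_\delta}{3(\varepsilon+\delta)^3},
\]
and again the same with $g$ and $h$ exchanged. By Eq.~(\ref{diff}), the derivatives of $\ln g$ and $\ln h$ do not exceed $2\pi g_0/3\varepsilon^3$. The last term thus allows us to reduce $\delta$ in Eq.~(\ref{delta}) by $n_\delta/8g_0\le\delta/8$. Repeating this step, we reach $\delta=1/d$, which proves Eq.~(\ref{shift}). At $d=\infty$ the same argument shows that Eq.~(\ref{SCE}) in a half-space has at most one solution.

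We also need the fact that in any geometry
\begin{equation}
\varepsilon\,\partial\ln g/\partial\varepsilon\le C,
\label{doubling}
\end{equation}
where $C$ is a numerical constant. This is a local form of the packing argument of Ref.~\cite{ES75}. Take a ball of diameter $1/4\varepsilon$ and let $n=\varepsilon\int g(2\varepsilon,{\bf r})\,d^3r$ over this ball. Inside it, at energies between $\varepsilon$ and $2\varepsilon$, the right side of Eq.~(\ref{diff}) is at least $n/2\varepsilon$. Hence $g(\varepsilon)\le g(2\varepsilon)\exp(-n/2)$, and over any such ball
\[
\varepsilon\int g(\varepsilon,{\bf r})\,d^3r\le n\exp(-n/2)<1 .
\]
Now divide the integral in Eq.~(\ref{diff}) into shells $2^{-j}<\varepsilon\rho\le2^{1-j}$, $j\ge1$. In the $j$th shell the energy argument is below $2^j\varepsilon$. The shell is covered by a fixed number of balls of diameter $2^{-j}/4\varepsilon$, each contributing less than $2^{-j}/\varepsilon$. Summing over $j$ gives Eq.~(\ref{doubling}).

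We are ready to calculate the current. As in Refs.~\cite{ES85,LS02}, the density of pairs facing each other across the barrier with transfer energy $\Omega$ is
\[
F(\Omega)=\int_0^Wg_l(\varepsilon)\,g_r(W-\varepsilon)\,d\varepsilon,\qquad W=\Omega+1/d,
\]
where $g_l$ and $g_r$ are taken at the two faces. Because $W\ge1/d$, Eqs.~(\ref{shift}) and (\ref{doubling}) show that each factor is at most $g_s(2W)\le2^Cg_s(W)$. In the middle third of the interval each factor is at least $6^{-C}g_{l,r}(2W)\ge6^{-C}g_s(W)$. Therefore
\begin{equation}
\tfrac13\,6^{-2C}\le\frac{F(\Omega)}{W\,g_s(W)^2}\le2^{2C}
\label{F}
\end{equation}
for all $\Omega\ge0$ and all $d$. Up to numerical factors, the junction is described by the surface density of one isolated semiconductor.

The geometry of the optimal pairs is the same as in Ref.~\cite{LS02}. For a contact of area $S$, in ordinary units,
\[
I\sim eSa^2a_0d\,\exp(-2d/a_0)\int_0^{eU}\nu_0(eU-\Omega)F(\Omega)\,d\Omega .
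\]
Here $a_0$ is the decay length in the barrier and $\nu_0$ is the prefactor of the phonon emission rate. At low voltages $\nu_0$ is proportional to the phonon energy, and by Eqs.~(\ref{doubling}) and (\ref{F}) the integral is of order $eU\nu_0(eU)\,E\,g_s(E)^2$. With Eq.~(\ref{surface}) we arrive at Eq.~(\ref{main}), where
\[
A(U)\sim\kappa^6e^{-11}Sa^2a_0d\,\nu_0(eU)\exp(-2d/a_0)
\]
is the same as in Eq.~(\ref{LS}).

Let us compare the two results. At $d<R$ we have $g_s(E)\sim g_0$, and Eq.~(\ref{F}) confirms the conclusion of LS that a thin barrier shows no gap. At $d\gg R$ the current exceeds Eq.~(\ref{LS}) by the factor $(\Delta/E)^{4-2\gamma}\approx(\Delta/E)^{1.5}$. For $eU\ll e^2/\kappa d$ the pair density is independent of voltage, but falls with thickness as $d^{-(2\gamma+1)}\approx d^{-3.5}$ rather than $d^{-5}$. For $e^2/\kappa d\ll eU\ll\Delta$ the measurable ratio $I/U\nu_0$ grows as $U^{2\gamma+1}\approx U^{3.5}$ rather than $U^5$. Since there are more pairs, the area below which a contact becomes mesoscopic \cite{LS02} is reduced by the factor $(\Delta/E)^{4-2\gamma}$.

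Three restrictions should be kept in mind. First, the contribution of the layer $z'\lesssim R$ decays slowly, so in a narrow energy range Eq.~(\ref{F}) should be used with the full solution $g_s$. Second, the SCE neglects the polarization of soft dipoles. In the bulk this effect is estimated to deepen the one-electron gap substantially only at $\varepsilon\lesssim0.1\Delta$ \cite{BSE80,ESS11}. Third, a barrier with a different dielectric constant adds image forces. They scale like the direct interaction, so we expect them to change $\gamma$.

Thus, within the theory that gives Eq.~(\ref{bulk}), a thick barrier does reveal a Coulomb gap, but it is the gap of the surface. A measured exponent close to 1.2 would not contradict a quadratic gap in the bulk.

\end{document}
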